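\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\proof}{\noindent \emph{Proof.}\ }
\newcommand{\proofend}{$\Box$\medskip}
\newcommand{\home}{\mathit{home}}
\newcommand{\size}{\mathit{size}}
\newcommand{\find}{\mathit{find}}
\newcommand{\expose}{\mathit{expose}}
\newcommand{\evert}{\mathit{evert}}

\begin{document}

\title{\Large Implicit Clique Trees for Dynamic Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Model selection in statistics calls for keeping a graph chordal while edges are inserted and deleted, an update being rejected if it would create a chordless cycle. For general $n$-vertex chordal graphs, the best bound has been $O(n)$ time per update since 1999. That bound comes from storing a clique tree, and updates can force linearly many changes in this tree even if all cliques have logarithmic size. We give a deterministic, linear-space data structure that takes $O(\omega \log n)$ amortized time per update, where $\omega$ is the maximum clique size. On graphs with at most $m$ edges this is $O(\sqrt{m} \log n)$. The structure also finds minimum vertex separators within the same bound. It is a self-adjusting dynamic tree that does not store the connections between its solid paths, but recomputes them on demand. The bound is optimal for constant $\omega$, and the exponents of $\omega$ and $m$ cannot be reduced unless the online matrix-vector conjecture is false.
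\end{abstract}

\section{Introduction}
\label{sec:intro}

An undirected graph is \emph{chordal} if each of its cycles of length four or more has a \emph{chord}, an edge joining two vertices that are not consecutive on the cycle. We study how to maintain a chordal graph $G$ on $n$ vertices, with no edges at the start, under the following operations:

\begin{itemize}
\item $\mathit{insert}(u,v)$: Given non-adjacent vertices $u$ and $v$, add the edge $uv$ if the result is chordal; otherwise, reject.
\item $\mathit{delete}(u,v)$: Given adjacent vertices $u$ and $v$, remove the edge $uv$ if the result is chordal; otherwise, reject.
\item $\mathit{separate}(u,v)$: Given non-adjacent vertices $u$ and $v$, return a smallest set of other vertices whose removal disconnects $u$ from $v$.
\end{itemize}

The first two operations define the \emph{dynamic chordal graph problem}. The third comes at no extra cost. The problem occurs in the selection of decomposable graphical models. Such a model is specified by a chordal graph, and both stepwise search~\cite{DGJ01} and Markov chain sampling~\cite{GG99} move among the models by changing one edge at a time.

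Ibarra~\cite{Iba08} solved the problem in $O(n)$ worst-case time per update by maintaining a clique tree. He also gave a version that tests an insertion in $O(\log^2 n)$ time, but takes $O(n)$ time to perform it and $O(n \log n)$ time to perform a deletion. Mezzini~\cite{Mez12} obtained constant-time tests with $O(n^2)$-time updates. Berry, Heggernes, and Villanger~\cite{BHV06} treated the insertion of vertices. Banerjee, Raman, and Satti~\cite{BRS18} gave faster methods for sequences of deletions, and proved an $\Omega(\log n)$ lower bound for the general problem. Much better bounds are known for some subclasses, such as split graphs~\cite{Iba08} and proper interval graphs~\cite{HSS01}. If the maximum clique size $\omega$ is constant then so is the treewidth, and Korhonen's dynamic tree decompositions~\cite{Kor25} give logarithmic amortized time, but with a factor at least exponential in $\omega$. As far as we know, no earlier method takes $o(n)$ time per update on all chordal graphs with $O(n)$ edges.

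We give a method that takes $O(\omega \log n)$ amortized time per operation. This improves on Ibarra's bound whenever $\omega = o(n/\log n)$, and in particular whenever the graph has $o(n^2/\log^2 n)$ edges.

The obstacle is deletion. A deletion splits a node of the clique tree in two, and the neighbors of the node must be divided between the two halves according to their contents. There can be linearly many neighbors, and successive deletions can divide them in unrelated ways. Our solution is never to carry out this division. In Section~\ref{sec:trees} we review how updates affect a clique tree. In Section~\ref{sec:implicit} we represent the tree by a dynamic tree of Sleator and Tarjan~\cite{ST85} from which the pointers between solid paths are omitted. We let each path hang from the highest node of the \emph{representation} that can accept it. This node can be found quickly, and when it changes, the change can only decrease the potential used in the analysis. In Section~\ref{sec:updates} we use this structure to implement the three operations, and in Section~\ref{sec:vertices} we extend it to vertex updates. Section~\ref{sec:complexity} contains lower bounds and open problems.

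We use the following terminology. A vertex set is \emph{complete} if its vertices are pairwise adjacent. By a \emph{clique} we always mean a maximal complete set. We write $S+v$ for $S \cup \{v\}$, and $\lg$ for the base-two logarithm. We denote by $\omega$ the largest size of a clique and by $m$ the largest number of edges at any time during the sequence of operations. Thus $\omega \le 1 + \sqrt{2m}$. Our model of computation is the word RAM with words of $\Theta(\log n)$ bits.

It is convenient to add to $G$ a \emph{dummy vertex} adjacent to all the others. This does not affect chordality, and it adds one vertex to every clique. We shall need two standard facts. A chordal graph has a \emph{perfect elimination order}, a vertex order in which the later neighbors of each vertex form a complete set, and such an order can be found in linear time~\cite{RTL76}. Consequently $G$ has at most $n$ cliques, of total size $O(n+m)$.

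\section{Chordal Graphs as Clique Trees}
\label{sec:trees}

A \emph{clique tree} of $G$ is a tree $T$ whose nodes are the cliques of $G$, such that for each vertex $v$ the cliques containing $v$ form a connected subtree $T_v$. A graph is chordal if and only if it has a clique tree~\cite{Bun74,Gav74}. For any complete set $S$, the cliques containing $S$ form a non-empty connected subtree $T_S$. We call the edges of $T$ \emph{arcs}, to distinguish them from those of $G$. The \emph{separator} of an arc is the intersection of its two ends. It consists of exactly those vertices that occur on both sides of the arc. Because of the dummy vertex, it is never empty.

The results in this section are known. The rules for updating a clique tree are Ibarra's~\cite{Iba08}, and closely related criteria appear in the statistics literature~\cite{FL89,GG99}. We include proofs because we need to know exactly which separators change. We begin with the freedom available in choosing a clique tree.

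\begin{lemma}
\label{lem:move}
Let $(Q,P)$ be an arc with separator $S$, and let $P'$ be a clique that contains $S$ and is on the same side of the arc as $P$. Replacing $(Q,P)$ by $(Q,P')$ produces a clique tree in which the new arc has separator $S$.
\end{lemma}
\proof Removing the arc disconnects $T_v$ exactly when $v \in S$, and the new arc reconnects each such subtree. Only vertices of $S$ occur on both sides, so $Q \cap P' = S$. \proofend

Let $u$ and $v$ be non-adjacent. Then $T_u$ and $T_v$ are disjoint. The \emph{bridge} of $u$ and $v$ is the shortest path in $T$ from $T_u$ to $T_v$. Let $A$ be its end containing $u$, let $B$ be its end containing $v$, and let $I = A \cap B$. A vertex $w$ is a common neighbor of $u$ and $v$ if and only if $T_w$ meets both $T_u$ and $T_v$, that is, if and only if $T_w$ contains the bridge. Thus $I$ is the set of common neighbors, and every separator on the bridge contains $I$.

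\begin{lemma}
\label{lem:separate}
A vertex set $Z$ containing neither $u$ nor $v$ disconnects $u$ from $v$ if and only if it contains the separator of an arc on the bridge.
\end{lemma}
\proof If $Z$ contains such a separator, each vertex outside $Z$ occurs on only one side of the arc, adjacent vertices outside $Z$ occur on the same side, and $u$ and $v$ occur on opposite sides. If $Z$ contains no such separator, every two consecutive cliques on the bridge share a vertex outside $Z$, and these vertices give a walk from $u$ to $v$. \proofend

Suppose that some arc $(X,Y)$ on the bridge has separator $I$, with $X$ on the same side as $A$. Then we can modify $T$ as follows.

\begin{description}
\item[Insertion Step:] Delete the arc $(X,Y)$. Add the node $C = I+u+v$ and the arcs $(A,C)$ and $(C,B)$. If $A = I+u$, contract $A$ into $C$. If $B = I+v$, contract $B$ into $C$.
\end{description}

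\begin{lemma}
\label{lem:insert}
The graph $G+uv$ is chordal if and only if some separator on the bridge has size $|I|$. In this case the insertion step produces a clique tree of $G+uv$, and every old arc other than $(X,Y)$ keeps its separator.
\end{lemma}
\proof If every separator on the bridge is larger than $I$, then by Lemma~\ref{lem:separate} some path from $u$ to $v$ avoids $I$. A shortest such path has at least three edges, and together with $uv$ it forms a chordless cycle.

Otherwise some separator on the bridge equals $I$, and the step applies. The only clique of $G+uv$ containing both $u$ and $v$ is $C$. An old clique ceases to be maximal exactly when it is $I+u$ or $I+v$, in which case it is $A$ or $B$, respectively. Deleting $(X,Y)$ disconnects only the subtrees of the vertices in $I$, and these are reconnected through $C$. The contractions preserve connectivity. Hence the result is a clique tree. After $(X,Y)$ is deleted no old neighbor of $A$ contains $v$, so replacing $A = I+u$ by $C$ changes no separator. The same holds for $B$. \proofend

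Now let $u$ and $v$ be adjacent, and let $t(u,v)$ be the number of their common neighbors. Let $K$ be any clique containing both, and let $I = K \setminus \{u,v\}$. Then $t(u,v) = |I|$ if and only if no other clique contains both $u$ and $v$. If this is so, we can modify $T$ as follows.

\begin{description}
\item[Deletion Step:] Let $L$ be a neighbor of $K$ containing $I+u$; if there is none, let $L$ be a new node $I+u$. Define $R$ in the same way using $I+v$. Add the arc $(L,R)$. Move each arc joining $K$ to a node other than $L$ and $R$ from $K$ to one of $L$ and $R$ that contains its separator. Delete $K$ and its remaining arcs.
\end{description}

\begin{lemma}
\label{lem:delete}
The graph $G-uv$ is chordal if and only if $t(u,v) = |I|$. In this case the deletion step produces a clique tree of $G-uv$, the arc $(L,R)$ has separator $I$, and every surviving old arc keeps its separator.
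\end{lemma}
\proof A common neighbor $z$ outside $K$ is non-adjacent to some $y \in I$, and then $u,y,v,z$ is a chordless cycle in $G-uv$.

If there is no such $z$, then no separator contains both $u$ and $v$. We can therefore split $K$ into two adjacent nodes $I+u$ and $I+v$, and attach each neighbor of $K$ to a half that contains its separator. Every subtree $T_w$ stays connected. The half $I+u$ fails to be a clique of $G-uv$ exactly when a clique of $G$ other than $K$ contains it. Since $T_{I+u}$ is connected, this happens exactly when a neighbor of $K$ contains it, and then we contract the half into $L$. We treat $I+v$ likewise. The result is a clique tree, and it is the tree produced by the step. Contracting a node into a superset does not change the set of vertices that occur on either side of any other arc, so the separators are as claimed. \proofend

An insertion changes a constant number of arcs, apart from the contractions. A deletion redistributes all the arcs at $K$. We show in Section~\ref{sec:complexity} that no choice of clique tree makes this cheap, even in the amortized sense.

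\section{Implicit Clique Trees}
\label{sec:implicit}

In this section we develop a representation of $T$ in which most arcs can move without any change to the stored data. Section~\ref{sec:rep} describes the representation. Section~\ref{sec:find} shows how to recover the information that it omits. Section~\ref{sec:expose} describes the restructuring operations, and Section~\ref{sec:analysis} analyzes them.

\subsection{Representation}
\label{sec:rep}

We start from the self-adjusting dynamic trees of Sleator and Tarjan~\cite{ST85}. Root $T$, and call each arc \emph{solid} or \emph{dashed}, in such a way that each node has at most one solid arc to a child. The solid arcs partition the nodes into \emph{solid paths}. The one containing the root is the \emph{root path}. Each solid path is stored in a splay tree, with top-to-bottom order on the path as left-to-right order in the tree. The splay trees combine into a single \emph{virtual tree} $V$: if a dashed arc leads from the top of a solid path up to a node $P$, the root of the splay tree of this path is a \emph{middle child} of $P$. From now on the words child, parent, ancestor, and descendant refer to $V$, and each node is its own ancestor and descendant.

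The \emph{segment} of a node $K$ is the subpath stored in the subtree of its splay tree rooted at $K$. The \emph{region} of $K$ is the set of its descendants. The region consists of the segment and everything that hangs from the segment by dashed arcs, so it is connected in $T$. Removing $K$ from its region leaves one connected piece for each child of $K$, namely the region of that child. At most two arcs of $T$ leave the region: the arc just above the segment, which may be solid or dashed, and the solid arc just below it. We call these the \emph{borders} of $K$, and denote their separators by $U(K)$ and $D(K)$, respectively. A missing border has an empty separator. This view of a dynamic tree as a search tree on $T$ whose subtrees have at most two borders is developed by Berendsohn and Kozma~\cite{Ber24,BK22}.

\begin{lemma}
\label{lem:home}
Let $S$ be a non-empty complete set. Exactly one node of $T_S$ is an ancestor of all nodes of $T_S$. A node $K$ is this node if and only if $S \subseteq K$, $S \not\subseteq U(K)$, and $S \not\subseteq D(K)$.
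\end{lemma}
\proof Walk down from the root of $V$. If the region of the current node contains $T_S$ but the node itself is not in $T_S$, then $T_S$, being connected, lies in the region of one child. Move to that child. The walk ends at the required node. The region of a node $K$ in $T_S$ contains $T_S$ if and only if neither border of $K$ is an arc of $T_S$, which is the stated condition. \proofend

We call this node the \emph{home} of $S$, and write $\home(v)$ for $\home(\{v\})$. Between restructuring operations we maintain the following condition.

\begin{description}
\item[Home Invariant:] The upper end of each dashed arc is the home of its separator.
\end{description}

Suppose a dashed arc with separator $S$ has upper end $P \neq \home(S)$. Since $P$ contains $S$, $\home(S)$ is a proper ancestor of $P$, and hence is on the same side of the arc as $P$. By Lemma~\ref{lem:move} we can move the upper end to $\home(S)$. We call this \emph{lifting} the arc. In $V$, it moves a middle child of $P$ to an ancestor of $P$. It changes no splay tree and no separator. Hence it changes no set $U(K)$ or $D(K)$, and by Lemma~\ref{lem:home} it changes no home. Thus we can always restore the invariant by lifting each offending arc once.

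We store the following information.
\begin{itemize}
\item For each vertex $v$, a pointer to $\home(v)$.
\item For each node, its vertex set, its left child, right child, and parent within its splay tree, the arc above it, and the solid arc below it. We also store its two borders, and the minimum size of a separator of an arc inside its segment. These last three values can be computed in constant time from the other fields of the node and the values at its left and right children.
\item For each arc, its separator and pointers to its ends, \emph{except} the upper end of a dashed arc.
\end{itemize}
Middle children are not stored, in either direction. Lifting therefore changes nothing that is stored, and takes no time. It is only a change in the clique tree that we regard the data as representing.

We keep each clique and each separator both as a sorted list and as a static dictionary. A dictionary on $k$ vertices with $O(k)$ space and constant lookup time can be built deterministically in $O(k \log (k+1))$ time~\cite{HMP01}. As usual, each node also has a \emph{reversal bit}, which indicates that its whole subtree of the splay tree is to be read in mirror image. Before splaying a node, or while searching down from the root of a splay tree, we clear the bits on the access path by passing them to the children. Whatever the bits are, the fields within a single node agree with one another, so we can always tell which of its two children is on the same side as a given border.

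\subsection{Finding Homes}
\label{sec:find}

To follow a dashed arc upward we must compute the home of its separator from the homes of single vertices. The operation $\find(S)$ returns the home of any non-empty complete set $S$. It has two stages.

\begin{description}
\item[Stage 1:] Let $K$ be the home of some vertex of $S$. For each other vertex $s \in S$ in turn, if $s$ is in neither $U(K)$ nor $D(K)$, replace $K$ by $\home(s)$.
\item[Stage 2:] While there is a vertex $s \in S \setminus K$, replace $K$ by its left child if $s \in U(K)$, and by its right child otherwise. Return $K$.
\end{description}

\begin{lemma}
\label{lem:find}
The operation $\find(S)$ returns $\home(S)$. It takes $O(|S|(d+1))$ time, where $d$ is the depth of $\home(S)$ in its splay tree.
\end{lemma}
\proof Let $Z = \home(S)$. For each $s \in S$, the node $Z$ is in $T_s$, so $\home(s)$ is an ancestor of $Z$. Let $K$ be any ancestor of $Z$. Then $T_s$ meets the region of $K$. If $s$ is in neither $U(K)$ nor $D(K)$, then $T_s$ lies inside the region, and $\home(s)$ is a descendant of $K$. Otherwise $T_s$ leaves the region, and $\home(s)$ is a proper ancestor of $K$. It follows that Stage 1 ends at the deepest of the homes of the vertices of $S$.

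During Stage 2 we claim that $K$ is an ancestor of $Z$ and a descendant of all these homes. This holds at the start. Let $s \in S \setminus K$. Then $\home(s) \neq K$, so $\home(s)$ is a proper ancestor of $K$, and $s$ is in $U(K)$ or $D(K)$. Suppose $s \in U(K)$; the other case is symmetric. The top node of the segment of $K$ contains $s$. It is therefore not $K$, and so it lies in the region of the left child of $K$. The part of $T_s$ inside the region of $K$ is connected and avoids $K$. Hence all of this part, including $Z$, lies in the region of the left child. This proves the claim.

At the end, $K$ is an ancestor of $Z$ that contains $S$, so $K = Z$. Stage 2 moves only to left and right children, so it makes at most $d$ moves. Stage 1, and each test in Stage 2, takes $O(|S|)$ dictionary lookups. \proofend

Note that this proof does not use the home invariant.

\subsection{Restructuring}
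\label{sec:expose}

We restructure $V$ by rotations and splices. Neither changes $T$.

A \emph{rotation} at a node $X$ with parent $Y$ in the same splay tree is the ordinary binary tree rotation that makes $X$ the parent of $Y$. Middle children keep their parents. The new region of $X$ is the old region of $Y$. The new region of $Y$ is the piece containing $Y$ that remains when $X$ is removed from this set. No other region changes. Thus $\home(v)$ changes only if it was $Y$ and $v \in X$, in which case it becomes $X$. We update the homes by scanning the vertices of $X$, and we recompute the values stored at $X$ and $Y$. A rotation takes $O(\omega)$ time.

A \emph{splice} applies to a middle child $X$ of a node $Y$ that is the root of its splay tree. The solid arc below $Y$, if any, becomes dashed, and the upper border of $X$ becomes solid. Thus $X$ becomes the right child of $Y$, and the old right child becomes a middle child. No region changes, and so no border or home changes. Given $X$ and $Y$, a splice takes constant time.

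The operation $\expose(K)$ makes $K$ the root of $V$ and the bottom node of the root path. It is the three-pass procedure of Sleator and Tarjan, with $\find$ in place of the missing pointers.

\begin{description}
\item[Pass 1:] Let $K_0 = K$. For $i = 0, 1, \ldots$, splay $K_i$ to the root of its splay tree. If $K_i$ now has no upper border, let $k = i$ and stop. Otherwise let $K_{i+1} = \find(U(K_i))$.
\item[Pass 2:] For each $i < k$, splice $K_i$ to $K_{i+1}$.
\item[Pass 3:] Splay $K$, which is now at depth $k$ in the splay tree of the root path. Make the solid arc below $K$, if any, dashed, by detaching the right child of $K$.
\end{description}

We do no lifting until all three passes are finished. To see that Pass 1 is correct, consider the moment at which it computes $K_{i+1}$. The upper end of the dashed arc above the path of $K_i$ is in a splay tree that has not yet been touched. This node was the home of the separator when the operation began, and its borders are unchanged, so by Lemma~\ref{lem:home} it is still the home. Hence $K_{i+1}$ is the parent of $K_i$.

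The operation $\evert(K)$ makes $K$ the root of $T$. It does $\expose(K)$ and then flips the reversal bit of $K$, which reverses the root path. The reversal changes no region and no home.

\subsection{Analysis of Restructuring}
\label{sec:analysis}

Let $\size(K)$ be the number of descendants of $K$, and let $\Phi$ be the sum of $\lg \size(K)$ over all nodes. Sizes are used only in the analysis; the data structure does not know them. The reason for our choice of invariant is the following lemma.

\begin{lemma}
\label{lem:lift}
Lifting does not increase $\Phi$.
\end{lemma}
\proof Lifting moves a subtree of $V$ from a node to an ancestor of that node, so no node gains a descendant. \proofend

It remains to count rotations, which we do as Sleator and Tarjan did. Give each node a weight of one plus the total size of its middle children. Their access lemma~\cite{ST85} then states that if splaying a node $X$ to the root of a splay tree, or of a subtree of one, takes $r$ rotations, then
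\[
r + \Delta\Phi \;\le\; 3\,\Delta \lg \size(X) + 1,
\]
where $\Delta$ denotes the increase caused by the splay. We use two consequences:
\begin{eqnarray}
2r + 2\Delta\Phi & \le & 6\,\Delta \lg \size(X) + 2, \label{eq:two}\\
r + 2\Delta\Phi & \le & 6\,\Delta \lg \size(X) + 1. \label{eq:one}
\end{eqnarray}
The second follows from the first if $r \ge 1$, and is trivial if $r = 0$. We define the \emph{amortized cost} of an operation to be its number of rotations plus $2\Delta\Phi$.

\begin{lemma}
\label{lem:expose}
An expose or evert, with the lifting that follows it, has amortized cost $O(\log n)$. If it does $r$ rotations, it takes $O(\omega(r+1))$ time.
\end{lemma}
\proof In Pass 1, the size of $K_{i+1}$ before its splay exceeds the size of $K_i$ after its splay. Summing (\ref{eq:one}) over the $k+1$ splays, the pass has amortized cost at most $6 \lg n + k + 1$. Pass 2 changes no size. Pass 3 does $k$ rotations, so by (\ref{eq:two}) its amortized cost is at most $6 \lg n + 2 - k$. By Lemma~\ref{lem:lift} the total is at most $12 \lg n + 3$.

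By Lemma~\ref{lem:find}, computing $K_{i+1}$ takes $O(\omega)$ time plus $O(\omega)$ per rotation in the splay of $K_{i+1}$. There are $k \le r$ such computations and $k$ splices. The time bound follows. \proofend

We shall also search the splay tree of the root path from its root. We finish each search by splaying the last node visited and then lifting. By (\ref{eq:one}) and Lemma~\ref{lem:lift}, the bounds of Lemma~\ref{lem:expose} hold for such a search as well.

\section{Edge Updates}
\label{sec:updates}

To implement the operations we add two balanced search trees. The \emph{edge table} contains each edge $uv$ of $G$, under both orders of its ends, together with $t(u,v)$. The \emph{separator table} contains each distinct separator, in lexicographic order, together with a doubly-linked list of the arcs that have it. An access takes $O(\log n)$ time in the edge table and $O(\omega \log n)$ time in the separator table. Nothing in Section~\ref{sec:implicit} creates or destroys an arc or changes a separator, so restructuring affects neither table.

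Each update first arranges for the nodes that it affects to lie on the root path, and then rebuilds this path. We describe the preparation for each operation, and then the rebuilding.

To do $\mathit{separate}(u,v)$ or $\mathit{insert}(u,v)$, begin with $\evert(\home(u))$ followed by $\expose(\home(v))$. The nodes of the root path that contain $u$ now form a non-empty prefix, and those that contain $v$ form a non-empty suffix. By two searches, find the last node $A$ of the prefix and the first node $B$ of the suffix. Do $\evert(B)$ and then $\evert(A)$. The arcs between $A$ and $B$ remain solid throughout, so lifting does not move them, and the root path is now exactly the bridge from $A$ to $B$. By one more search, guided by the stored minima, find an arc $(X,Y)$ on it with a smallest separator. By Lemma~\ref{lem:separate}, this separator without the dummy vertex is the answer to $\mathit{separate}(u,v)$.

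To continue an insertion, compute $I = A \cap B$. If $|X \cap Y| > |I|$, reject. Otherwise apply the insertion step. We take as the new root path
\[
X, \ldots, A,\; C,\; B, \ldots, Y,
\]
omitting $A$ or $B$ if it is contracted. This consists of $C$ and the two halves of the old root path, each reversed. We call $A$, $B$, $X$, and $Y$ the \emph{affected} nodes; they need not be distinct.

To do $\mathit{delete}(u,v)$, let $K = \find(\{u,v\})$ and do $\expose(K)$. The first splay of the expose pays for the find. Let $I = K \setminus \{u,v\}$. If $t(u,v) \neq |I|$, reject. Otherwise look up $I+u$ in the separator table. It is present if and only if a clique other than $K$ contains it, since the first arc on the path from $K$ to such a clique has separator exactly $I+u$. If it is present, let $Q_u$ be a stored end, other than $K$, of an arc with this separator. There is such an end, because $K$ is on the root path and so is not the lower end of a dashed arc. If $I+u$ is absent, let $Q_u = K$. Obtain $Q_v$ from $I+v$ in the same way.

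Next do $\evert(Q_u)$ and $\expose(Q_v)$. In any clique tree, the path from $Q_u$ to $K$ lies in $T_{I+u}$, the path from $K$ to $Q_v$ lies in $T_{I+v}$, and these subtrees share only $K$. Hence the root path passes through $K$. If $K$ has a predecessor on this path, the predecessor contains $I+u$ and we take it as $L$. If not, $L$ is the new node $I+u$. Similarly, $R$ is the successor of $K$ or the new node $I+v$. Apply the deletion step. The new root path is the old one with $K$ removed and with $L$ and $R$ adjacent. The affected nodes are $K$ and its neighbors on the old root path. \emph{Every arc that the deletion step moves from $K$ to $L$ or $R$ is dashed, with $K$ as its upper end, so moving these arcs takes no time.}

Both updates finish in the same way.

\begin{description}
\item[Rebuilding Step:] Splay one affected node to the root of its splay tree. Splay each of the others in turn to the root of the largest subtree that contains it and none of those already splayed. The set $W$ of affected nodes now forms the top of the splay tree. Remove these nodes, leaving at most five subtrees. Let $W'$ be $W$ with the deleted nodes omitted and the new nodes added. Build a splay tree for the new root path with the nodes of $W'$ at the top and the old subtrees below them, flipping the reversal bit of each subtree whose segment is reversed. Create, destroy, and redirect the arcs of the root path as required. For each vertex in a node of $W'$, set its home to the highest node of $W'$ that contains it.
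\end{description}

\begin{lemma}
\label{lem:rebuild}
The rebuilding step, followed by lifting, produces a correct representation of a clique tree of the new graph. It has amortized cost $O(\log n)$, and takes $O(\omega \log n)$ time apart from its rotations.
\end{lemma}
\proof By Lemmas~\ref{lem:insert} and~\ref{lem:delete}, the new tree is a clique tree in which all surviving arcs keep their separators. Every destroyed arc has both ends in $W$, and every new arc has both ends in $W'$. Hence the segment of each remaining subtree is still a subpath of the root path, and it has the same borders, which now lead to nodes of $W'$. In particular no two of these segments are adjacent, so the new splay tree can be built as described. The other solid paths do not change. A dashed arc changes its upper end only if that end is deleted, and then the new end is in $W'$. Thus, after the splays and before lifting, every node outside $W'$ keeps its region and its borders, and its stored values remain correct.

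The nodes of $W$ contain the same vertices as the nodes of $W'$. Each such vertex receives the correct home, since $W'$ contains all the ancestors of its members. Every other vertex had its home outside $W$, and keeps it by Lemma~\ref{lem:home}.

There are at most four splays. After them, only the at most five nodes of $W'$ acquire new sizes, which increases $\Phi$ by $O(\log n)$. Lifting does not increase it further. The time apart from rotations is dominated by that needed to build a constant number of dictionaries, each on $O(\omega)$ vertices. \proofend

Finally we update the tables. An accepted update creates or destroys a constant number of arcs, which takes $O(\omega \log n)$ time in the separator table. In both kinds of update, $I$ is the set of common neighbors of $u$ and $v$. We add $uv$ to the edge table with $t(u,v) = |I|$, or remove it. The only other values that change are $t(u,w)$ and $t(v,w)$ for $w \in I$, each of which goes up or down by one. Since $I$ is complete, there are $O(\omega)$ of these.

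\begin{theorem}
\label{thm:main}
There is a deterministic data structure that uses $O(n+m)$ space and, after $O(n)$ time for initialization, performs insert, delete, and separate operations in $O(\omega \log n)$ amortized time each, and hence in $O(\sqrt{m+1}\, \log n)$ amortized time each.
\end{theorem}
\proof Initially each clique consists of one vertex of the graph and the dummy vertex. Let $T$ be a star, rooted at its center, with all arcs dashed. The home invariant holds, $\Phi = \lg n$, and the structure can be built in $O(n)$ time.

Each operation does a constant number of exposes, everts, and searches, and at most one rebuilding step. By Lemmas~\ref{lem:expose} and~\ref{lem:rebuild} its amortized cost is $O(\log n)$. Since $\Phi$ is never negative, $k$ operations do $O(k \log n)$ rotations. The time is $O(\omega)$ per rotation plus $O(\omega \log n)$ per operation. Each separator is a subset of the lower end of its arc, so the space is linear in the total size of the cliques plus the number of edges. \proofend

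By stopping before the rebuilding step, we can test whether an update would be accepted without performing it, within the same bound. Each update explicitly creates and destroys a constant number of cliques, so we can also maintain the list of all cliques and the current maximum clique size, which for a chordal graph is the chromatic number.

\section{Vertex Updates via Edge Updates}
\label{sec:vertices}

In some uses of chordal graphs a vertex arrives or leaves with all its edges~\cite{BHV06}. We model this by two more operations:

\begin{itemize}
\item $\mathit{attach}(x,N)$: Given an isolated vertex $x$ and a set $N$ of other vertices, join $x$ to every vertex of $N$ if the result is chordal; otherwise, reject.
\item $\mathit{detach}(x)$: Remove all edges incident to $x$.
\end{itemize}
In this section, neighborhoods do not include the dummy vertex. In a detach, let $N$ be the set of neighbors of $x$, which we can read from the edge table. We cannot process the edges in an arbitrary order, since the intermediate graphs need not be chordal. Instead, we compute a perfect elimination order $y_1, \ldots, y_d$ of the subgraph induced by $N$. To detach $x$, we delete $xy_1, \ldots, xy_d$ in this order. To attach $x$, we insert these edges in the opposite order. If one of the insertions is rejected, we undo the earlier ones, last to first, and reject.

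\begin{corollary}
\label{cor:vertex}
An attach or detach involving $d$ edges takes $O((d+1)\,\omega \log n)$ amortized time.
\end{corollary}
\proof Suppose that the graph with all $d$ edges is chordal. After $xy_1, \ldots, xy_{i-1}$ are deleted, the common neighbors of $x$ and $y_i$ are the later neighbors of $y_i$ in the order. These form a complete set, so only one clique contains both $x$ and $y_i$, and by Lemma~\ref{lem:delete} the next deletion preserves chordality. Hence all the intermediate graphs are chordal, and both operations are correct. During a rejected attach, no clique has more than $\omega+1$ vertices of the graph.

It remains to list the edges within $N$ without testing all pairs. If $y$ and $z$ are adjacent, their homes are both ancestors of $\home(\{y,z\})$. Suppose $K = \home(y)$ is the deeper of the two, or that they are equal. As in the proof of Lemma~\ref{lem:find}, $z$ is in $K$, $U(K)$, or $D(K)$. Thus for each $y \in N$ it suffices to test $O(\omega)$ candidates $z$ in the edge table. This finds the induced subgraph, which has $O(d\omega)$ edges, in $O(d\omega \log n)$ time. Computing the order takes time linear in the size of the subgraph, and at most $2d$ edge updates follow. \proofend

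\section{Complexity}
\label{sec:complexity}

We conclude by examining how much room there is for improvement. We first show that an implicit representation is necessary: an algorithm that stores both ends of every arc of a clique tree needs $\Omega(n)$ amortized time per update, even if $\omega = O(\log n)$. We omit the dummy vertex in this section.

Let $k \ge 2$, and let $K$ be a complete set of $2k$ vertices $a_1, b_1, \ldots, a_k, b_k$. For each of the $2^k$ sets $S$ that contain exactly one of $a_i$ and $b_i$ for every $i$, add a vertex $x_S$ whose neighborhood is $S$. The resulting graph $G$ is chordal, with $n = 2^k + 2k$ and $\omega = 2k$. By Lemma~\ref{lem:delete}, so is $G_i = G - a_ib_i$. The cliques of $G_i$ are the two \emph{large} cliques $K \setminus \{a_i\}$ and $K \setminus \{b_i\}$, and the \emph{small} cliques $S + x_S$. The only cliques containing $S$ are $S+x_S$ and one large clique, so these two are adjacent in any clique tree. Thus the clique tree of $G_i$ is unique, and it divides the small cliques between the large ones according to whether they contain $a_i$. Two updates convert $G_1$ into $G_2$ or vice versa. However the large cliques of one graph are identified with those of the other, half the small cliques change their neighbor. Alternating between $G_1$ and $G_2$ gives the bound.

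Next we consider the dependence on $\omega$ for arbitrary data structures. In the \emph{online matrix-vector problem} we are given an $r \times r$ Boolean matrix $M$ and then $r$ Boolean vectors, and we must output the Boolean product of $M$ with each vector before seeing the next. Henzinger et al.~\cite{HKNS15} conjectured that this cannot be done in $O(r^{3-\epsilon})$ time for any $\epsilon > 0$.

\begin{theorem}
\label{thm:omv}
If insert and delete can be done in $O(\omega^{1-\epsilon} \log^c n)$ or $O(m^{1/2-\epsilon} \log^c n)$ amortized time, for some constants $\epsilon > 0$ and $c$, then the online matrix-vector conjecture is false.
\end{theorem}
\proof Build a complete set $z_0, z_1, \ldots, z_r$, one vertex at a time. For each row $i$, join a vertex $x_i$ to those $z_j$ with $j \ge 1$ and $M_{ij} = 1$. Join one more vertex $q$ to $z_0$. Given a vector $y$, use at most $r$ updates to make $q$ adjacent to $z_j$, for $j \ge 1$, exactly when $y_j = 0$. Every graph that occurs in this process consists of a complete set, an independent set, and edges between them. Such a graph is chordal, so all these updates are accepted.

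Now do $\mathit{insert}(x_i,q)$ for each $i$, deleting the edge again if it is accepted. If $(My)_i = 0$, every neighbor of $x_i$ is adjacent to $q$. The neighborhood of $x_i$ then stays complete, so no chordless cycle can pass through $x_i$, and the insertion is accepted. If $(My)_i = 1$, some $z_j$ is adjacent to $x_i$ but not to $q$. Then $x_i, z_j, z_0, q$ would be a chordless cycle, and the insertion is rejected. Thus $O(r^2)$ updates compute all $r$ products. Since $n = O(r)$, $\omega = O(r)$, and $m = O(r^2)$, either of the assumed bounds gives a total time of $O(r^{3-\epsilon} \log^c r)$, where we may assume $\epsilon < 1/2$. \proofend

The factor of $\log n$ is also necessary when $\omega$ is constant, as Banerjee et al.~\cite{BRS18} showed. P\u{a}tra\c{s}cu and Demaine~\cite{PD06} proved that maintaining connectivity in a set of disjoint paths takes $\Omega(\log n)$ amortized time per operation in the cell probe model. In such a graph we can test in constant time whether two vertices are within distance two. If they are not, an edge between them is rejected if and only if they are connected. Hence Theorem~\ref{thm:main} is optimal to within a constant factor for each fixed $\omega \ge 2$.

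Three questions remain. The lower bounds concern $\omega$ and $\log n$ separately, and leave open whether $O(\omega + \log n)$ time per update is possible. Our bound is amortized, and the usual way to obtain worst-case bounds for dynamic trees relies on knowing subtree sizes, which our structure does not. Finally, like the earlier algorithms for chordal graphs, ours rejects any update that destroys chordality. It would be interesting to obtain a bound near $\sqrt{m}$ when all updates must be performed and the task is to report whether the current graph is chordal.

\end{document}
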